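# Bearing-Based Network Localization over Arbitrary Directed Graphs: Exact Conditions and Linear Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao and Zelazo proved that a linear protocol recovers an undirected network from its bearings and anchors exactly when the network is localizable. We remove the assumption that the graph is undirected, for every configuration and in every dimension. First, we construct a single periodic gain schedule, independent of the graph, with which their protocol converges exponentially on every directed network that any distributed algorithm could localize. Second, we prove that constant gains suffice if and only if a Hall-type rank condition holds. When it fails, nonlinear dynamics and private memory cannot give exponential convergence in a smooth time-invariant protocol. For generic configurations, the rank condition becomes a counting condition on the graph that can be tested in polynomial time.

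**Keywords:** Network localization, Directed graph, Bearing rigidity, Decentralized stabilization, Matroid.

## 1 Introduction

In bearing-based localization, the nodes of a network estimate their locations from the directions to their neighbors and the known locations of a few anchors. Two questions arise: which networks can be localized, and by what protocol. For undirected graphs, Zhao and Zelazo [1] answered both. A network is localizable exactly when the follower block of its bearing Laplacian is nonsingular, and a linear protocol converges exactly in that case [1, Thms 1 and 4]. They left directed graphs open.

On a directed graph, the same protocol may have false equilibria [2] and may be unstable [3, 4]. Convergence is known for acyclic structures such as leader-first-follower graphs [4, 5, 6]. For graphs with cycles, [2, 4] give separate necessary conditions and sufficient conditions for the absence of false equilibria, and these do not ensure stability. The angle-based estimator in [7] allows directed sensing, but it sends messages in both directions along an edge. For distance measurements, stabilizing gains are known for minimally persistent planar formations [8]. The recent work [9] adds a spectral stability test, a combinatorial characterization in the acyclic case, and a sufficient condition for gain synthesis.

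This paper keeps the architecture of [1]: each node stores and transmits only its own estimate, which it updates linearly. We only insert a gain matrix on each edge. The contributions are as follows.

(a) We determine which directed networks can be localized by any distributed algorithm, and we construct one periodic protocol that localizes all of them (Lemma 1 and Theorem 2). For undirected graphs, the condition is the localizability condition of [1].

(b) We determine which networks can be localized with constant gains (Theorem 3). No genericity is assumed. The same argument characterizes the directed formations that constant gains can stabilize up to translation and scale (Corollary 2).

(c) For generic configurations, we reduce the condition in (b) to a property of the graph (Theorem 1).

Several ideas come from earlier work. The rank condition in (b) expresses the absence of a decentralized fixed mode [10, 11], so its sufficiency for *dynamic* compensators is classical. The new point is that static gains suffice. Stabilization through leading principal minors [12] was used for formations in [8, 13]; our Lemma 5 shows that the required minors always exist. Time-varying feedback can remove fixed modes of a known plant [14], and Lie brackets have been used to approximate missing links of a known graph [15]. The commutators in (a) are exact, in the spirit of the register programs of [16], and they require no knowledge of the graph.

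Section 2 formulates the problem. Section 3 analyzes the localizability conditions, and Section 4 constructs the protocols. Section 5 concludes. The classical results that we use are stated in Appendix A.

*Notations:* Let $E_i\in\mathbb R^{dn\times d}$ be the $i$th block column of the identity, and write $x_i=E_i^{\mathrm T}x$ for $x\in\mathbb R^{dn}$. For a unit vector $g$, let $P_g=I_d-gg^{\mathrm T}$. Matrix norms are spectral norms.

## 2 Problem Formulation of Directed Network Localization

### 2.1 Problem Statement

A network $\mathcal G(p)$ consists of a loopless directed graph $\mathcal G=(\mathcal V,\mathcal E)$ on $\mathcal V=\{1,\dots,n\}$ and distinct points $p_1,\dots,p_n\in\mathbb R^d$, where $d\ge2$. An edge $(i,j)$ has tail $i$ and head $j$. It means that node $i$ receives data from node $j$ and measures, in a common frame, the bearing
$$g_{ij}=\frac{p_j-p_i}{\|p_j-p_i\|}.$$
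Node $j$ receives nothing from node $i$ unless $(j,i)$ is also an edge. Let $\mathcal N_i=\{j:(i,j)\in\mathcal E\}$.

The nodes are divided into anchors $\mathcal V_a$ and $n_f$ followers $\mathcal V_f$. Subscripts $a$ and $f$ denote the corresponding blocks. As in the protocol of [1], an anchor only announces its location, so we delete the edges leaving anchors. An anchor that should also measure and relay can be modeled as a follower that sees two fictitious anchors.

We study the protocols
$$\dot{\hat p}_i=-\sum_{j\in\mathcal N_i}K_{ij}(t)P_{g_{ij}}(\hat p_i-\hat p_j),\qquad i\in\mathcal V_f,\tag{1}$$
where $\hat p_a=p_a$ and $K_{ij}(t)\in\mathbb R^{d\times d}$. The protocol of [1] has $K_{ij}=I_d$. We say that (1) *localizes* $\mathcal G(p)$ if $\hat p_f(t)\to p_f$ from every initial estimate.

**Problem 1 (Directed Network Localization).** Determine the networks that (1) can localize with time-varying gains, and those that it can localize with constant gains.

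### 2.2 Matrix Form

For every ordered pair $e=(i,j)$ of distinct nodes, put $\chi_e=1$ and $P_e=P_{g_{ij}}$ if $e\in\mathcal E$. Otherwise put $\chi_e=0$ and $P_e=0$. Define
$$R_e=P_e(E_i-E_j)^{\mathrm T}.$$
Then $R_eE_k=0$ for $k\ne i,j$, and
$$R_eE_i=P_e,\qquad R_eE_j=-P_e,\qquad P_eR_e=\chi_eR_e=R_e,\qquad \operatorname{tr}P_e=(d-1)\chi_e.$$
Every $R_e$ vanishes on the $(d+1)$-dimensional space $\mathcal T=\operatorname{span}\{\mathbf 1\otimes I_d,p\}$ of translations and scalings. Hence the error $x=\hat p-p$ satisfies $x_a=0$ and
$$\dot x=-Lx,\qquad L=\sum_{e=(i,j)\in\mathcal E}E_iK_{ij}R_e.\tag{2}$$
For unit gains, $L$ is the directed bearing Laplacian $\mathcal B$.

For $S\subseteq\mathcal V$, let $R_S$ be the stack of the matrices $R_e$ over all edges with tail in $S$. Let $R_{S,T}$ consist of the block columns of $R_S$ indexed by $T$.

## 3 Analysis of Directed Localizability

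In this section, we introduce two conditions and prove that they are necessary for classes of algorithms much larger than (1). We then describe the second condition combinatorially.

**Definition 1 (Component and Rank Conditions).** A set $S\subseteq\mathcal V_f$ is *self-localizing* if $\operatorname{Rank}(R_{S,S})=d|S|$. A network satisfies the *component condition* if every strongly connected component of the graph induced on the followers is self-localizing. It satisfies the *rank condition* if
$$\operatorname{Rank}(R_{S,\mathcal V_f})\ge d|S|\qquad\text{for all }S\subseteq\mathcal V_f.\tag{3}$$

Thus $S$ is self-localizing when its own measurements determine it once all other nodes are known. By [1, Thm 2], a network is localizable in the sense of [1] exactly when $\mathcal V_f$ is self-localizing. This is the component condition whenever no edge joins two different components. In particular, the two agree for undirected graphs and when the followers are strongly connected.

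**Lemma 1.** *Suppose the component condition fails. Then no choice of gains in (1) localizes $\mathcal G(p)$. Moreover, there are configurations $q$ arbitrarily close to $p$ such that no algorithm communicating along $\mathcal G$ localizes both $\mathcal G(p)$ and $\mathcal G(q)$ from the same initial state, whatever its memory and messages.*

*Proof.* There are a component $S$ and a nonzero $x$ supported on $S$ with $R_Sx=0$. Let $D\supseteq S$ be the set of nodes reachable from $S$. An edge with tail in $D\setminus S$ has its head in $D\setminus S$, so $R_Dx=0$.

The nodes of $D$ receive data only from $D$. Therefore, under (1), the initial error $x$ stays constant on $D$.

For small $\varepsilon\neq0$, the configuration $q=p+\varepsilon x$ has the same anchors as $p$ and the same bearings on all edges with tail in $D$. Any algorithm then produces the same estimates on $D$ in both networks, although $p$ and $q$ differ on $S$. ∎

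Next consider a general time-invariant protocol
$$\frac{\mathrm d}{\mathrm dt}(\hat p_i,\zeta_i)=f_i\big(\hat p_i,\zeta_i,\{\hat p_j\}_{j\in\mathcal N_i},\{g_{ij}\}_{j\in\mathcal N_i}\big),\qquad i\in\mathcal V_f,\tag{4}$$
where $f_i$ is $C^1$ and $\zeta_i\in\mathbb R^{m_i}$ is a private state. We say that (4) *works near* $p$ if two conditions hold:

- For all $q$ near $p$ with $q_a=p_a$, it has on $\mathcal G(q)$ an equilibrium $(q_f,\zeta(q))$ that depends continuously on $q$.
- The equilibrium for $q=p$ is locally exponentially stable.

The first condition prevents a protocol from simply storing the answer.

**Lemma 2.** *The rank condition holds if $L_{ff}$ is nonsingular for some gains. It also holds if some protocol (4) works near $p$.*

*Proof.* The $d|S|$ rows of $L_{ff}$ belonging to $S$ lie in the row space of $R_{S,\mathcal V_f}$. This proves the first statement.

For the second, exponential stability implies that the Jacobian $J$ of (4) at the equilibrium is nonsingular. By the implicit function theorem, $\zeta(q)$ is $C^1$ near $p$. Write the rows of $J$ belonging to node $i$ as $[J_i^p,\ J_i^\zeta]$. There are $d+m_i$ such rows, and $J_i^\zeta$ has at most $m_i$ nonzero columns. Hence $\Lambda_iJ_i^\zeta=0$ for some matrix $\Lambda_i$ with $d$ independent rows.

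Let $R_{\{i\},\mathcal V_f}x_f=0$. Then the bearings measured by $i$ have zero derivative in the direction $x_f$. Differentiating the equilibrium equation of node $i$ in this direction and multiplying by $\Lambda_i$ gives $\Lambda_iJ_i^px_f=0$.

Thus the rows of $\Lambda_iJ_i^p$ lie in the row space of $R_{\{i\},\mathcal V_f}$. As $i$ ranges over $S$, these $d|S|$ rows are independent because $J$ is nonsingular. ∎

Call $p$ *generic* if its coordinates are algebraically independent over $\mathbb Q$. For $X\subseteq\mathcal V$ with $|X|\ge2$, put
$$c(X)=d|X|-d-1.$$
A multiset of edges is *sparse* if, for every such $X$, at most $c(X)$ of its members have both ends in $X$.

**Theorem 1 (Combinatorial Form of the Rank Condition).** *For generic $p$, the following statements are equivalent:*

*(a) the rank condition holds;*

*(b) every set of followers is self-localizing;*

*(c) there is a sparse multiset of edges of $\mathcal G$ in which every follower is the tail of exactly $d$ members.*

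*Proof.* Clearly (b) implies (a), and (a) implies
$$\operatorname{Rank}(R_S)\ge d|S|\qquad\text{for all }S\subseteq\mathcal V_f.\tag{5}$$
By Theorems A.1 and A.2, (5) is equivalent to (c). It remains to derive (b) from (5).

Suppose a nonzero $x$ is supported on $S\subseteq\mathcal V_f$ and satisfies $R_Sx=0$. Let $T=\mathcal V\setminus S$. Since $d|S|\le\operatorname{Rank}(R_S)\le dn-d-1$, we have $|T|\ge2$.

Form the graph consisting of the edges with tail in $S$ and all pairs in $T$. The vector $x$ satisfies all its bearing constraints. Also $x\notin\mathcal T$, because $x$ is nonzero and vanishes at two distinct points. By Theorem A.2, this graph has a cover $X_0,\dots,X_m$ with
$$\sum_k c(X_k)<dn-d-1.$$
Choose a cover that minimizes this sum and, subject to that, the number of sets.

No two sets share two nodes, since merging them would lower the sum by at least $d-1$. No three sets meet pairwise in three distinct nodes, since merging them would change the sum by $2-d\le0$.

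Take distinct $u,v\in T$, and let $X_0$ contain both. If some $w\in T$ lay outside $X_0$, then $X_0$ and the sets covering $uw$ and $vw$ would violate one of these two properties. Hence $T\subseteq X_0$.

Now $S'=\mathcal V\setminus X_0$ is contained in $S$, and the edges with tail in $S'$ are covered by $X_1,\dots,X_m$. Therefore
$$\operatorname{Rank}(R_{S'})\le\sum_{k\ge1}c(X_k)<dn-d-1-c(X_0)=d|S'|,$$
which contradicts (5). ∎

Statement (c) can be tested in polynomial time by matroid intersection [17]. In the plane, it asks each follower to keep two outgoing edges so that any $k\ge2$ nodes span at most $2k-3$ kept edges. In high dimensions, it reduces to the 2-reachability condition known from complex Laplacians [13].

**Corollary 1.** *Let $p$ be generic and $d>n_f$. The rank condition holds if and only if every nonempty set of followers has at least two neighbors outside itself.*

*Proof.* (*Necessity*) If $S$ has at most one outside neighbor, then $\operatorname{Rank}(R_S)\le d|S|-1$.

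(*Sufficiency*) Let $S\subseteq\mathcal V_f$ be nonempty. Take a cover $\{X_k\}$ of the edges with tail in $S$, and assign each edge to one set covering it. Let $S_k$ consist of the nodes of $S$ whose outgoing edges are all assigned to $X_k$. By hypothesis, $|X_k\setminus S_k|\ge2$.

Every node of $S\setminus\bigcup_kS_k$ lies in at least two of the sets $X_k\setminus S_k$. Two nodes outside $S$ lie in at least one each. Hence
$$\sum_k(|X_k|-1)\ge\sum_k\Big(|S_k|+\tfrac12|X_k\setminus S_k|\Big)\ge|S|+1.$$
Since $c(X)\ge(d-1)(|X|-1)$, we obtain $\sum_kc(X_k)\ge(d-1)(|S|+1)\ge d|S|$. Theorem A.2 gives (5). ∎

The bound on $d$ is sharp. An undirected path of $n_f=d$ followers between two anchors satisfies the neighbor condition, but its rank is at most $(d-1)(d+1)<dn_f$.

## 4 Distributed Localization Protocols

In this section, we prove that both necessary conditions are attained by protocol (1).

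### 4.1 Periodic Gains

In the undirected protocol, each edge corrects both of its endpoints. A directed edge $(i,j)$ can correct only $i$. We will produce the missing correction at $j$ whenever the edge lies on a directed cycle.

Fix $n$ and $d$, and regard $\chi_e$, $P_e$ and $R_e$ as functions of the network. In this subsection, a *constant* is a quantity that does not depend on the network. A *move* is a matrix function $I+E_kMR_h$, where $h=(k,l)$ is an ordered pair and $M$ is a constant $d\times d$ matrix with $\|M\|<1$.

A move can be executed by (1) in one time unit. Indeed, $\Phi(\tau)=I+\tau E_kMR_h$ satisfies
$$\dot\Phi=E_kM(I_d+\tau P_hM)^{-1}R_h\Phi,\qquad 0\le\tau\le1.$$
It therefore suffices to set
$$K_{kl}=-M(I_d+\tau P_{g_{kl}}M)^{-1}\tag{6}$$
and to set all other gains to zero. If $h$ is not an edge, nothing happens. Reversing time and sign in (6) executes the inverse move.

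Call a matrix function *realizable* if it equals, on all networks, one fixed product of moves and inverse moves. The realizable functions form a group. We will repeatedly use
$$(I+U'R_e)(I+UR_e)=I+(U+U')R_e\qquad\text{if }R_eU=0.\tag{7}$$

The next lemma passes a correction across an edge without any knowledge of the bearing of that edge.

**Lemma 3.** *Let $e$ and $h=(k,l)$ be ordered pairs, $\phi$ a scalar function, and $Z$ a $dn\times d$ matrix function with $R_eZ=0$. Suppose that for every constant $M$ with $\|M\|<1$:*

*(a) $I+ZMR_h$ is realizable;*

*(b) $I+UR_e$ is realizable for some matrix function $U$ with $(E_l-E_k)^{\mathrm T}U=\phi M$.*

*Then $I+\phi\chi_hZNR_e$ is realizable for every constant $N\in\mathbb R^{d\times d}$.*

*Proof.* Let $A=I+UR_e$ be as in (b), and let $B=I-ZM'R_h$ with $\|M'\|<1$. Since $R_eB=R_e$,
$$BAB^{-1}=I+BUR_e=A+(B-I)UR_e.$$
Also $A(B-I)=B-I$ and $R_hU=-\phi P_hM$. Hence
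$$A^{-1}BAB^{-1}=I+\phi ZM'P_hMR_e.$$

Let $b_1,\dots,b_d$ be the standard basis of $\mathbb R^d$. Take $M=\varepsilon b_\alpha b_\beta^{\mathrm T}$ and $M'=\varepsilon Nb_\beta b_\alpha^{\mathrm T}$ with $\varepsilon$ small. Then
$$\sum_{\alpha,\beta}M'P_hM=\varepsilon^2\operatorname{tr}(P_h)N=\varepsilon^2(d-1)\chi_hN.$$
By (7), the product of these $d^2$ commutators is $I+\varepsilon^2(d-1)\phi\chi_hZNR_e$. Choose $\varepsilon^2=1/(r(d-1))$ for a large integer $r$, and take the $r$th power. ∎

For $e=(i,j)$, let $\gamma_e=1$ if $\mathcal G$ has a directed path from $j$ to $i$, and let $\gamma_e=0$ otherwise.

**Lemma 4.** *For every ordered pair $e=(i,j)$, the following matrix function is realizable:*
$$W_e=\begin{cases}I-\frac14R_e^{\mathrm T}R_e,&\gamma_e=1,\\[2pt] I-\frac12E_iR_e,&\gamma_e=0.\end{cases}$$

*Proof.* Put $H(\phi)=I+\frac14\phi(E_i+E_j)R_e$. By (7),
$$H(\phi)H(\psi)=H(\phi+\psi),\qquad W_e=(I-\tfrac12E_iR_e)H(\gamma_e).$$
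It suffices to realize $H(\gamma_e)$.

Call $\phi$ *available* if, for every constant $M$ with $\|M\|<1$, some function of the form $I+(\phi E_iM+E_jY)R_e$ is realizable. Here $Y$ may depend on the network. The function $1$ is available.

*Step 1: the reverse edge.* Let $\bar e=(j,i)$, $A=I+E_iMR_e$ and $B=I+\frac12E_jR_{\bar e}$. Then
$$AB-BA=\tfrac12\chi_{\bar e}(E_iM+E_jP_eM)R_e.$$
Indeed, both sides vanish if either edge is absent. Otherwise the identity follows from $P_{\bar e}=P_e$ and $R_{\bar e}=-R_e$.

We have $R_e(E_iM+E_jP_eM)=0$, so $A$ and $B$ fix the columns of $AB-BA$. Consequently
$$\big((BA)^{-1}AB\big)^2=I+\chi_{\bar e}(E_iM+E_jP_eM)R_e.$$
Thus $\chi_{\bar e}$ is available. Taking $M=I_d/4$ realizes $H(\chi_{\bar e})$.

*Step 2: longer routes.* A *route* is a sequence $\pi=(v_0,\dots,v_m)$ of distinct labels with $v_0=j$ and $v_m=i$. Put $\chi_\pi=\prod_{s=0}^{m-1}\chi_{(v_s,v_{s+1})}$. We claim that if $\phi$ is available and $m\ge2$, then
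$$I+\phi\chi_\pi(E_i+E_j)NR_e\tag{8}$$
is realizable for every constant $N$.

Apply Lemma 3 successively for $s=m-1,\dots,1$, with $h=(v_s,v_{s+1})$ and $Z=E_{v_s}$. Here $R_eZ=0$, and the matrix in (a) is a move. Hypothesis (b) is supplied first by the availability of $\phi$, and afterwards by the preceding application. We obtain the realizability of
$$I+\psi E_{v_1}NR_e,\qquad\psi=\phi\prod_{s=1}^{m-1}\chi_{(v_s,v_{s+1})}.\tag{9}$$

Now let $h=(j,v_1)$. Since $v_1\ne i$, we have $R_hE_i=0$. Apply Lemma 3 with the roles of $e$ and $h$ exchanged, taking $Z=E_i$ and $U=E_jM$. It realizes $I+\chi_eE_iMR_h$. Multiplying on the left by the move $I+E_jMR_h$ realizes $I+(\chi_eE_i+E_j)MR_h$.

Finally, $R_e(\chi_eE_i+E_j)=0$. We may therefore apply Lemma 3 to $e$ and $h$ with $Z=\chi_eE_i+E_j$, using (9) for hypothesis (b). Since $\chi_eR_e=R_e$, the result is (8). In particular, $\phi\chi_\pi$ is available and $H(\phi\chi_\pi)$ is realizable.

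*Step 3: all routes.* We have
$$\gamma_e=1-\prod_\pi(1-\chi_\pi).$$
This is a signed sum of nonempty products $\chi_{\pi_1}\cdots\chi_{\pi_r}$ over distinct routes. In each product, put the route of length one first if it occurs. Steps 1 and 2 then realize $H(\chi_{\pi_1}\cdots\chi_{\pi_r})$. The additivity of $H$ completes the proof. ∎

**Theorem 2 (Universal Periodic Protocol).** *For every $n$ and $d\ge2$, there are bounded, piecewise smooth, periodic gains $K_{ij}(t)$, depending only on $n$, $d$, the labels $i,j$ and the measured bearing $g_{ij}$, with the following property. For every directed network of $n$ nodes in $\mathbb R^d$, protocol (1) localizes the network if and only if the component condition holds. The convergence is then exponential.*

*Proof.* (*Necessity*) This is Lemma 1.

(*Sufficiency*) List all ordered pairs in a fixed order. Execute the corresponding matrices $W_e$ using Lemma 4 and the gains (6), and repeat. One period multiplies the error by $W=\prod_eW_e$.

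Restrict to errors with $x_a=0$, and order the components of the follower graph topologically. All $W_e$ are then block triangular in the same sense. For a component $S$ and $e=(i,j)$, the diagonal block of $W_e$ on $S$ is:

- the identity, if $e\notin\mathcal E$ or $i\notin S$;
- the restriction of $I-\frac14R_e^{\mathrm T}R_e$, if $e\in\mathcal E$ and $i,j\in S$;
- the restriction of $I-\frac12E_iP_eE_i^{\mathrm T}$, if $e\in\mathcal E$, $i\in S$ and $j\notin S$.

Each of these blocks is symmetric with eigenvalues in $\{1,\frac12\}$. It therefore strictly shortens every vector that it does not fix. In the last two cases, it fixes a vector $x$ supported on $S$ exactly when $R_ex=0$.

If the diagonal block of $W$ on $S$ preserves the norm of $x$, then every factor fixes $x$. This gives $R_Sx=0$, and hence $x=0$ by the component condition. Thus every diagonal block has norm less than one, and the spectral radius of $W_{ff}$ is less than one. The transition matrix is bounded within a period, so the error decays exponentially. ∎

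By Lemma 1, no algorithm can improve on the class of networks in Theorem 2. With unrestricted memory and messages, the same class could be reached by flooding all measurements. Theorem 2 reaches it while each node keeps and sends only its estimate.

**Remark 1.** The nodes need distinct labels, a common clock and an upper bound on $n$; unused labels are treated as isolated anchors. The period is extremely long because of Step 3. If the graph is known, one return path per edge suffices, and Lemma 3 can be applied by bisecting that path. For $\|N\|<1$ we may take $r=2$, so each level of bisection multiplies the number of moves by at most $8d^2$. The number of moves per period is then polynomial in $n$ for fixed $d$.

### 4.2 Constant Gains

The rank condition provides gains for which $L_{ff}$ is nonsingular. For a general linear space of matrices, this would not yield a stable member: every $2\times2$ matrix with zero diagonal has trace zero. We show that relative measurements exclude such obstructions.

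A *constraint* is a row vector $\nu^{\mathrm T}(E_i-E_j)^{\mathrm T}$ with $(i,j)\in\mathcal E$ and $\nu\perp g_{ij}$. It has tail $i$, head $j$ and normal $\nu$. Let $F$ be a list of constraints in which node $v$ is the tail of $k_v\le d$ members, and let $Q_F$ be the matrix with these rows. For matrices $C_v$ of size $d\times k_v$, define the square matrix
$$N_F(C)=Q_FC,\qquad C=[E_1C_1,\dots,E_nC_n].$$
Call $F$ *regular* if $\det N_F(C)$ is a nonzero polynomial in the entries of the $C_v$. The empty list is regular.

**Lemma 5.** *Every nonempty regular list has a member whose deletion leaves a regular list.*

*Proof.* Suppose not. Deleting a row with tail $v$ and a column of $C_v$ from $N_F(C)$ gives the corresponding matrix for a shorter list. All such cofactors therefore vanish identically. Thus, whenever $C$ is complex and $N=N_F(C)$ is nonsingular, the entries of $N^{-1}$ that pair a column of $C_v$ with a constraint with tail $v$ are zero.

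Let $m_v$ be the number of constraints with head $v$. Let $A_v$ be the $m_v\times d$ matrix whose rows are their normals. The columns of $N$ belonging to $v$ are nonzero only in rows with tail or head $v$. The rows with tail $v$ contribute nothing to the $(v,v)$ block of $N^{-1}N=I$. Hence
$$I_{k_v}=-Y_vA_vC_v\tag{10}$$
for a submatrix $Y_v$ of $N^{-1}$.

It follows that $m_v\ge k_v$ for all $v$. Both families of numbers sum to $|F|$, so $m_v=k_v$ for all $v$. By (10), $A_v$ has full row rank, and
$$\det(A_vC_v)=0\quad\Longrightarrow\quad\det N_F(C)=0.$$

For $k_v\ge1$, the polynomial $\det(A_vC_v)$ is irreducible over $\mathbb C$. Indeed, after an invertible linear change of variables, it is the determinant of a matrix of indeterminates. By the Nullstellensatz, it divides $\det N_F(C)$. These divisors involve disjoint variables, and their degrees sum to $|F|=\deg\det N_F$. Therefore
$$\det N_F(C)=\kappa\prod_{v:\,k_v\ge1}\det(A_vC_v),\qquad\kappa\ne0.\tag{11}$$

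Choose $u\in\mathbb R^d$ with $A_vu\ne0$ whenever $k_v\ge1$. For each such $v$, choose $C_v$ with first column $u$ and with $A_vC_v$ nonsingular. By (11), $N_F(C)$ is nonsingular.

However, the range of $C$ contains the vector that equals $u$ at every node with $k_v\ge1$ and is zero elsewhere. Since $m_v=k_v$, both ends of every constraint are such nodes. Hence $Q_F$ annihilates this nonzero vector, a contradiction. ∎

**Lemma 6.** *If $F$ is regular and has $m$ members, there are constant gains for which $L$ has rank $m$ and has $m$ distinct positive eigenvalues.*

*Proof.* By Lemma 5, we can order $F$ so that every initial segment is regular. Order the columns of $C$ so that column $s$ is $E_{i_s}c_s$, where $i_s$ is the tail of constraint $s$. Every leading principal minor of $Q_FC$ is then a nonzero polynomial. Choose real vectors $c_s$ at which none of these minors vanishes.

By Theorem A.3, there is a real matrix $D=\operatorname{diag}(\delta_s)$ such that $DQ_FC$ has $m$ distinct positive eigenvalues. The matrix $L=CDQ_F$ has the same nonzero eigenvalues and has rank $m$. It has the form (2) with
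$$K_{ij}=\sum_s\delta_sc_s\nu_s^{\mathrm T},$$
where the sum runs over the constraints on the edge $(i,j)$. This holds because $\nu_s^{\mathrm T}P_{g_{ij}}=\nu_s^{\mathrm T}$. ∎

**Theorem 3 (Localization with Constant Gains).** *For every directed network in $\mathbb R^d$, the following statements are equivalent:*

*(a) the rank condition holds;*

*(b) there are constant gains for which $L_{ff}$ has $dn_f$ distinct positive eigenvalues;*

*(c) protocol (1) localizes the network for some constant gains;*

*(d) some time-invariant protocol (4) works near $p$.*

*In (b), each follower needs at most $d$ of its outgoing edges.*

*Proof.* Assume (a). By Theorem A.1, we can choose $d$ rows of $R_{\{i\}}$ for each follower $i$ so that all the chosen rows, restricted to the follower columns, are independent. They form a regular list, as the choice $C_i=I_d$ for $i\in\mathcal V_f$ shows. Apply Lemma 6. Since the anchor rows of $L$ vanish, its nonzero eigenvalues are eigenvalues of $L_{ff}$. This proves (b) and the final assertion.

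Statement (b) implies (c) by (2). Under (c), the matrix $-L_{ff}$ is Hurwitz, and $q_f$ is an equilibrium of (1) on every network $\mathcal G(q)$. This gives (d). Lemma 2 shows that (d) implies (a). ∎

In particular, by Lemma 2, constant stabilizing gains exist whenever the directed block $\mathcal B_{ff}$ is nonsingular. Scaling the gains gives any desired decay rate. By continuity, gains designed for $p$ also localize all nearby configurations.

The argument also applies to the leaderless formation problem of [2]. There, all nodes move according to $\dot q=-Lq$, with $L$ built from the bearings of a target formation $\mathcal G(p)$.

**Corollary 2.** *Consider a directed formation with $n\ge2$ nodes and no anchors. There are constant gains for which every solution of $\dot q=-Lq$ converges exponentially to a point of $\mathcal T$ if and only if*
$$\operatorname{Rank}(R_S)\ge d|S|-d-1\qquad\text{for all }S\subseteq\mathcal V.$$

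*Proof.* (*Necessity*) All equilibria must lie in $\mathcal T$. Hence
$$dn-d-1\le\operatorname{Rank}(L)\le\operatorname{Rank}(R_S)+d(n-|S|).$$

(*Sufficiency*) Theorem A.1 gives a list $F$ of $dn-d-1$ independent constraints with all $k_v\le d$. Then $\operatorname{Null}(Q_F)=\mathcal T$. We show that $F$ is regular.

List each node $v$ exactly $d-k_v$ times, obtaining $v_0,\dots,v_d$. These nodes are not all equal, so we may assume $v_0\ne v_1$. Choose a basis $\mu_1,\dots,\mu_d$ of $\mathbb R^d$ with $\mu_1^{\mathrm T}(p_{v_0}-p_{v_1})\ne0$, and put $\mu_0=\mu_1$. Let the columns of $C_v$ be a basis of the $k_v$-dimensional space orthogonal to all $\mu_s$ with $v_s=v$.

If $\mathbf 1\otimes u+\lambda p$ lies in the range of $C$, then $\mu_s^{\mathrm T}(u+\lambda p_{v_s})=0$ for all $s$. The equations for $s=0,1$ give $\lambda=0$, and then $u=0$. Thus $Q_FC$ is nonsingular.

Lemma 6 now gives a matrix $L$ with null space $\mathcal T$ and $dn-d-1$ distinct positive eigenvalues. ∎

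The necessity argument uses only $\operatorname{Null}(L)=\mathcal T$. Hence every bearing equivalent formation in the sense of [4], meaning one with $\operatorname{Null}(\mathcal B)=\mathcal T$, can be stabilized by constant gains. This includes the unstable examples in [4].

### 4.3 Examples

**Example 1 (Time variation can be necessary).** Let nodes 1 and 2 be anchors, and let
$$\mathcal N_3=\{4\},\qquad\mathcal N_4=\{1,2,5\},\qquad\mathcal N_5=\{1,2,3\},$$
with no three points collinear. The followers are strongly connected. The anchors determine nodes 4 and 5, and the edges $(3,4)$ and $(5,3)$ then determine node 3. Thus the periodic protocol localizes the network. However, (3) fails for $S=\{3\}$, so no protocol (4) works near $p$.

**Example 2 (Matrix gains can be necessary).** In the plane, take anchors $p_1=(0,0)$, $p_2=(2,1)$ and followers $p_3=(1,0)$, $p_4=(2,0)$, $p_5=(0,1)$. Let
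$$\mathcal N_3=\{1,4\},\qquad\mathcal N_4=\{2,5\},\qquad\mathcal N_5=\{1,3\}.$$
Suppose $x_a=0$ and $R_{\mathcal V_f}x=0$. The edges of node 3 force $x_3$ and $x_4$ to be horizontal. The remaining edges then give $x_4=0$, $x_5=0$ and $x_3=0$ in turn. The six constraints are therefore independent, and (3) holds.

The two projections at node 3 coincide, so $L_{ff}$ is singular for all scalar gains. Moreover, $\{3\}$ is not self-localizing. Hence genericity cannot be omitted from Theorem 1.

**Example 3 (Constant gains cannot be chosen locally).** In the plane, let three noncollinear followers form the cycle $1\to2\to3\to1$, with indices taken modulo 3. Let follower $i$ also see its own anchor along a unit vector $a_i$. Let $\nu_i$ be a unit normal to the edge $(i,i+1)$, and assume $\nu_i^{\mathrm T}a_i\ne0$. The ratio $\rho_i=\nu_{i-1}^{\mathrm T}a_i/\nu_i^{\mathrm T}a_i$ can take any real value.

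Eliminating the three anchor constraints leaves a cyclic $3\times3$ matrix, and hence
$$\det L_{ff}=\kappa_1\kappa_2\kappa_3(1-\rho_1\rho_2\rho_3),$$
where $\kappa_i$ depends only on the gains and bearings of follower $i$.

Fix the triangle and $a_3$ with $\rho_3=1$. Choose two values of each of $a_1$ and $a_2$ so that $\rho_1,\rho_2\in\{1/4,2\}$. All four resulting networks satisfy (3). If each follower selects constant gains from the graph and its own bearings, the product of the four determinants is a square times a negative number. Stability would require all four determinants to be positive. Thus the gains in Theorem 3, unlike those in Theorem 2, must in general depend on bearings measured elsewhere.

## 5 Conclusions

We extended the convergence theorem of [1] to all directed networks. One periodic protocol localizes every network that can be localized with one-way communication. Constant gains suffice exactly under the rank condition, which is a property of the graph for generic configurations.

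Two questions are not settled here. The first is whether a schedule independent of the graph can have polynomial length; ours establishes existence and is too long for practical use. The second concerns unit gains. Nonsingularity of $\mathcal B_{ff}$ implies the rank condition, and Example 2 shows that the converse fails in special position. We do not know whether the converse holds for generic configurations.

## Appendix A: Preliminaries on Matroids and Matrix Stabilization

**Theorem A.1 (Rado [18]; see [17] for the defect form).** *Let $A_1,\dots,A_m$ be subsets of a finite matroid with rank function $r$. The largest size of an independent set obtained by choosing at most $d$ elements from each $A_i$ is*
$$\min_{S\subseteq\{1,\dots,m\}}\Big(r\big(\textstyle\bigcup_{i\in S}A_i\big)+d(m-|S|)\Big).$$

This is the usual statement applied to $d$ copies of each set.

A *cover* of an edge set is a family of node sets, each of size at least two, such that every edge has both ends in one of them. The next result is Whiteley's theorem on parallel drawings, combined with the standard rank formula for count matroids.

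**Theorem A.2 (Whiteley [19]; see also [17]).** *Let $\mathcal F$ be the edge set of a graph, and let $p$ be generic in $\mathbb R^d$. On $d-1$ copies of each edge, the sparse multisets are the independent sets of a matroid. The rank of this matroid equals the rank of the stack of the matrices $R_e$, $e\in\mathcal F$. It also equals the minimum of $\sum_kc(X_k)$ over all covers $\{X_k\}$ of $\mathcal F$.*

**Theorem A.3 (Fisher and Fuller; Ballantine [12]).** *If all leading principal minors of a real square matrix $N$ are nonzero, there is a real diagonal matrix $D$ such that the eigenvalues of $DN$ are positive and distinct.*
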